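\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem}

\title{Integrable hierarchies for Hodge integrals\\ with a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\ocM{{\overline{\mathcal M}}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\Eu{{\boldsymbol\Gamma}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
Kazarian proved that a linear change of variables turns the generating
function of linear Hodge integrals into a solution of the KP hierarchy. We
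determine when a statement of this kind holds for an arbitrary product of Hodge
classes, with arbitrary complex weights, on the moduli space of covers with an
arbitrary finite Galois group. The answer is an inequality for ages. If it
fails, no linear change leads to any hierarchy of algebraic differential
equations. If it holds, such a change exists, and in the odd-dimensional
Calabi--Yau case with integer weights one obtains a $\tau$-function of a
Kac--Wakimoto hierarchy.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite group and $\ocM_{g,n}(B\Gamma)$ the moduli space of
admissible $\Gamma$-covers of stable pointed curves. A representation $U$
of~$\Gamma$ defines a vector bundle on the universal orbifold curve~$\pi$. Set
$$\Lambda_U(y)=\sum_j y^j\,c_j(-R\pi_*U).$$
This class is multiplicative in $U$, so $U$ may be virtual. For the trivial
group it is $\Lambda(y)=1-y\lambda_1+y^2\lambda_2-\dots$. We study the integrals
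$$\int\Lambda_{U_1}(y_1)\dots\Lambda_{U_m}(y_m)\,\psi_1^{k_1}\dots\psi_n^{k_n}$$
over the loci of covers with prescribed monodromies at the marked points.

For the trivial group and $m=1$, Kazarian~\cite{Ka} showed that their generating
function solves the KP hierarchy after a linear change of variables.
Alexandrov~\cite{Al} and Kramer~\cite{Kr} extended this to three classes with
$\sum1/y_i=0$. Alexandrov also showed that no other rank one Givental operator
is a Heisenberg--Virasoro symmetry. The most general theorem in this direction,
due to Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{ABDKS},
says that topological recursion is KP integrable exactly on rational curves. It
covers, for example, the linear integrals for cyclic groups computed
in~\cite{JPT}. For nonabelian groups, Brini, Ma and Strachan~\cite{BMS} suggest
that resolutions of Kleinian singularities are governed by the hierarchies
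of~\cite{MST}, and Fang, Lan and Ma~\cite{FLM} obtain a topological recursion in
the binary dihedral case.

Here we treat all groups, all representations and all values of the $y_i$, and
we do not prescribe the hierarchy in advance. Everything is controlled by one
function, the Borel transform of a product of Stirling series, whose monodromy
is generated by reflections. If finitely many of these reflections generate an
infinite group, a computation with solitons excludes differential equations. If
the monodromy is finite, it defines a root system, and the change of variables
comes from comparing two Heisenberg subalgebras of the corresponding affine Lie
algebra.

Several ideas are borrowed. The passage from Stokes data to reflections is
standard for Frobenius manifolds~\cite{Du}. Assembling an ADE hierarchy from
copies of KdV is the idea of Givental and Milanov~\cite{GM}, see
also~\cite{MST}. In the Calabi--Yau case our inequality contains the interlacing
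condition of Beukers and Heckman~\cite{BH}. The relation between Weyl group
covers and Heisenberg subalgebras goes back to~\cite{KP,BF}. Unlike~\cite{Ka},
we use the Witten--Kontsevich theorem~\cite{Ko} as an input.

\section{Main results}

Let $H$ be the algebra of class functions on $\Gamma$, with the pointwise
product and the form $\eta(a,b)=|\Gamma|^{-1}\sum a(\gamma)b(\gamma^{-1})$. The
irreducible characters $\chi_\rho$ form an orthonormal basis, and $\chi_1=1$.
Let $V=\bigoplus V_w$ be a finite sum of virtual representations labelled by
nonzero complex numbers~$w$, called \emph{weights}. Put
$T(z)=\sum T^\rho_d\chi_\rho z^d$ and
$$F_V=\sum_{\substack{n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}
 \int_{\ocM_{g,n}(B\Gamma)}\prod_w\Lambda_{V_w}(1/w)\prod_{i=1}^nT(\psi_i).$$
The $i$th factor is evaluated on the monodromy at the $i$th point, $\psi_i$ is
pulled back from $\ocM_{g,n}$, and the integrals are normalized as in~\cite{JK}.

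Let $\Omega\subset\C$ be the additive group generated by the weights and
$\TT=\Hom(\Omega,U(1))$ the dual torus. An element
$\gamma\theta\in\Gamma\times\TT$ acts on $V_w$ as $\theta(w)\gamma$. If
$h\in\Gamma\times\TT$ has eigenvalues $e^{2\pi ia}$, $0\le a<1$, on~$V$, then
its \emph{age} is the sum of the numbers~$a$, counted with their possibly
negative multiplicities. Set
$$\delta(h)=\age(h^{-1})-\age(h)=\sum_{a\ne0}(1-2a).$$
We call the following requirement the \emph{age condition}:
\begin{equation}\label{age}
 |\delta|\le1\ \text{ on }\Gamma\times\TT,\qquad |\delta|<1\ \text{ on }\Gamma.
\end{equation}

A \emph{linear change} replaces the $T^\rho_d$ by linearly independent linear
forms, possibly infinite, in variables $q_1,q_2,\dots$. We say that a series
in~$q$ \emph{satisfies a hierarchy} if there is $r$ with the following property:
for any $r$ of the variables, the partial derivatives of order $\ge2$ in these
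variables obey a nontrivial polynomial relation. The coefficients of changes and
relations are complex numbers independent of~$\hbar$. This property is not
affected by adding a quadratic form. Solutions of the KP hierarchy, of its
multicomponent and type B versions, and of the Kac--Wakimoto hierarchies have it
with $r=3$, by the count of parameters used in Lemma~\ref{count}.

\begin{theorem}\label{main}
The series $F_V$ satisfies a hierarchy after some linear change if and only if
$V$ obeys the age condition.
\end{theorem}

\begin{theorem}\label{KW}
Assume that the weights are integers, $\dim V$ is odd, $\Gamma\times\TT$ acts
with determinant~$1$, and the age condition holds. Then there are a simply laced
semisimple Lie algebra~$\fg$, a linear change $T=T(p)$ and a quadratic form
$Q(p)$ such that $e^{F_V+Q}$ is, identically in~$\hbar$, a $\tau$-function of
the homogeneous Kac--Wakimoto hierarchy of~$\fg$.
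\end{theorem}

The algebra and the change are constructed in Section~\ref{roots}. As
in~\cite{Ka}, the form $T^\rho_d$ is the Taylor series of $D^d\varphi^\rho$ for a
vector field $D$ and a function~$\varphi^\rho$. In Section~\ref{back} we recover
the theorems of Kazarian and Alexandrov.

\begin{example}
Let $V$ be a true representation with a single weight. Then $\delta(\theta)$
tends to $\dim V$ as $\theta$ tends to $1$ from one side, and the age condition
means $\dim V\le1$. Thus linear Hodge integrals satisfy a hierarchy for
one-dimensional representations and for no larger ones.
\end{example}

\begin{example}\label{cy3}
Let $V$ be a true representation of dimension $3$ and determinant~$1$. Then
$\delta(h)=0$ if $h$ has eigenvalue~$1$, and $\delta(h)=\pm1$ otherwise. The age
condition says that every element of $\Gamma$ has eigenvalue~$1$. It holds for
$\C^3$ and for $[\C^2/\Gamma]\times\C$ with $\Gamma\subset SL_2(\C)$. It fails
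for $[\C^3/\Z_3]$ with the scalar action.
\end{example}

\begin{example}\label{green}
Let $\Gamma=SL_2({\mathbb F}_q)$ and fix an embedding
$\overline{\mathbb F}_q^{\,*}\subset\C^*$. By Green's theorem~\cite{Gr}, the sum
$\zeta+\zeta^{-1}$ of the lifted eigenvalues of $\gamma$ is the character of a
virtual representation~$U$. Take $V_{-1}=U$ and let $V_2$ be the trivial line.
Each element of $\Gamma\times\TT$ has three eigenvalues with product~$1$, and
each element of $\Gamma$ has eigenvalue~$1$. So Theorem~\ref{KW} applies for
every~$q$. The virtual character $\zeta^2+\zeta^{-2}$ gives the same conclusion
for the groups $PSL_2({\mathbb F}_q)$.
\end{example}

\begin{remark}
When the age condition holds but Theorem~\ref{KW} does not apply, we obtain the
equations by a limiting argument and do not write them down, except in the case
of Section~\ref{back}.
\end{remark}

\section{Tseng's formula}

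Let $\nu_{w,a}=\nu_{w,a}(\gamma)$ be the multiplicity of the eigenvalue
$e^{2\pi ia}$ of $\gamma$ on~$V_w$. Define $R(z)=\sum R_kz^k\in H[[z]]$ by its
values
$$R_\gamma(z)=\exp\sum_{w,a}\nu_{w,a}\sum_{j\ge1}
 \frac{(-1)^{j+1}B_{j+1}(a)}{j(j+1)}\Bigl(\frac zw\Bigr)^j,$$
where $B_j$ are the Bernoulli polynomials. We have
$R_\gamma(z)R_{\gamma^{-1}}(-z)=1$. Put $t(z)=\sum t_k^\rho\chi_\rho z^k$ and
\begin{gather*}
 E(z,y)=\sum_\rho\frac{\chi_\rho\otimes\chi_\rho-R(z)\chi_\rho\otimes R(y)\chi_\rho}{z+y}
 =\sum E^{\rho\rho'}_{kl}\,\chi_\rho\otimes\chi_{\rho'}\,z^ky^l,\\
 \Delta=\frac12\sum E^{\rho\rho'}_{kl}
 \frac{\partial^2}{\partial t^\rho_k\partial t^{\rho'}_l},\qquad
 \widehat RP=(e^\Delta P)\big|_{t(z)=R(z)T(z)}.
\end{gather*}
Let $\tau_{WK}(\hbar;t)$ be $e^{F_0}$ for the trivial group. It is a KdV
$\tau$-function in the times $t_k/(2k+1)!!$ \cite{Ko}. Tseng's
theorem~\cite[Theorem 4.2.1]{Ts}, the Jarvis--Kimura decomposition~\cite{JK} and
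Givental's formula~\cite[Proposition 7.3]{Gi} give
\begin{equation}\label{tseng}
 e^{F_V}=c(\hbar)\,\widehat R\prod_\rho\tau^\rho(t^\rho),
 \qquad c\in1+\hbar\,\C[[\hbar]].
\end{equation}
Here $\tau^\rho$ is $\tau_{WK}(\hbar|\Gamma|/\dim\rho;\,t^\rho)$, with $t(z)$
shifted by $\hbar^{-1}z(1-R(z))$ times the indicator function of the unit
of~$\Gamma$, and normalized by $\tau^\rho(0)=1$.

Give $\hbar$ degree $3$ and $t_k$ degree $-2k-1$. Then $\log\tau_{WK}$ has degree
zero. The shift affects only $t_k$ with $k\ge2$, so it adds terms of positive
degree. In particular, $\tau^\rho$ is a KdV $\tau$-function lying in
$\C[t][[\hbar]]$.

Put $x=\kappa^2/2$ and $D=-\partial/\partial x$. Define odd monomials
$e_k(\kappa)$, $k\in\Z$, by $e_0=\kappa$ and $\partial_xe_k=e_{k-1}$. Odd Laurent
series with values in $H$ act on $\C[t]$ by
$$J(\chi_\rho e_k)=\partial/\partial t^\rho_k,\qquad
 J(\chi_\rho e_{-k-1})=(-1)^kt^\rho_k,\qquad k\ge0.$$
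Our main object is the $H$-valued series
$$f=\sum_{k\ge0}R_k\,e_{k-1}=\kappa^{-1}+\dots.$$

\begin{lemma}\label{inter}
For every polynomial $P$ we have
$\widehat R^{-1}P(T^\rho_d)=P\bigl(J(\chi_\rho D^df)\bigr)\cdot1$.
\end{lemma}

\emph{Proof}. We have $t_ke^\Delta=e^\Delta(t_k-\sum_lE_{kl}\,\partial/\partial
t_l)$. Write $y^k$ for~$e_k$. Then $e^{-\Delta}t(z)e^\Delta$ is obtained by
applying $J$ to the second factor of
\begin{equation}\label{kernel}
 \sum_\rho\frac{\chi_\rho\otimes\chi_\rho}{y+z}-E(z,y)
 =\sum_\rho\frac{R(z)\chi_\rho\otimes R(y)\chi_\rho}{y+z},
\end{equation}
expanded in powers of~$z$. After division by $R(z)$, the coefficient of
$\chi_\rho z^d$ is $(-1)^dy^{-d-1}R(y)\chi_\rho=\chi_\rho D^df$. Since
$\widehat R1=1$, the lemma follows.

\section{Monodromy of the Borel transform}

Replacing $V_w$ by $-V_w^*$ with weight $-w$ changes neither $R$ nor~$\delta$.
Multiplying all weights by one number only rescales $\hbar$ and the~$T^\rho_d$.
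We may therefore assume that $\re w>0$ for all weights and that $\re$ is
injective on~$\Omega$. For integer weights no rescaling is needed, and we take
$\Omega=\Z$.

Consider the rational function on $\Hom(\Omega,\C^*)$
$$S_\gamma(\theta)=\prod_w\det\bigl(1-\theta(w)\gamma\,|\,V_w\bigr)^{-1}
 =1+\sum_{\re\omega>0}C_\omega(\gamma)\,\theta(\omega),$$
and put $C_0=2$, $C_{-\omega}=\overline{C_\omega}$. All $C_\omega$ are virtual
characters. The Fourier series of the Bernoulli polynomials shows that
$S_\gamma$ determines~$R_\gamma$. Let $\theta_u(\omega)=e^{2\pi i\omega u}$. For
$\theta\in\TT$, the branch of the argument that vanishes at $y=+\infty$ satisfies
\begin{equation}\label{arg}
 \lim_{y\to+0}\arg S_\gamma\bigl(\theta\,|\theta_{iy}|\bigr)
 =\tfrac\pi2\,\delta(\gamma\theta).
\end{equation}
For $m\in\Omega$ put $f_m(x)=f(x-2\pi im)$. In this section we fix $\gamma$ and
write $f$, $C_\omega$, $S$ for the values at~$\gamma$.

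\begin{lemma}\label{PL}
The series $f$ converges for small $\kappa\ne0$. From $\kappa>0$ it extends to
the $x$-plane cut along the horizontal rays going left from the points
$2\pi i\omega$ with $C_\omega\ne0$. The function $f_m-\frac12C_{m-n}f_n$ is
holomorphic at $2\pi in$.
\end{lemma}

Thus the monodromy around $2\pi in$, approached from the right, is the reflection
\begin{equation}\label{refl}
 r_nf_m=f_m-C_{m-n}f_n.
\end{equation}

\emph{Proof}. Let $g_a(v)=\Eu(v+a)\,e^vv^{1/2-a-v}/\sqrt{2\pi}$, where $\Eu$ is
Euler's function, and
$$\hat f(u)=\sqrt{\tfrac\pi{2u}}\prod g_a(wu)^{\nu_{w,a}},\qquad
 \hat f^-(u)=\sqrt{\tfrac\pi{2u}}\prod g_{1-a}(-wu)^{-\nu_{w,a}}.$$
For some $\varepsilon>0$ these functions are holomorphic, and are $O(|u|^{-1/2})$
at infinity, in the sectors $|\arg u|\le\frac\pi2+\varepsilon$ and
$|\arg u-\pi|\le\frac\pi2+\varepsilon$ respectively. Near the positive imaginary
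axis Euler's reflection formula gives
\begin{equation}\label{stokes}
 \hat f(u)=S(\theta_u)\,\hat f^-(u).
\end{equation}
By Binet's formula, $\log g_a(wu)$ is the Laplace transform of a function
holomorphic near $[0,\infty)$. Taking the convolution exponential, we see that
$\hat f$ is the Laplace transform of $x^{-1/2}$ times such a function. By
Stirling's expansion $\hat f\sim\sqrt{\pi/2u}\,R(1/u)$, the series of this
product at $0$ is~$f$. So $f$ converges.

Put $I(x)=\frac1{2\pi i}\int_i^{i\infty}e^{ux}\hat f\,du$ for $\im x>0$, and
define $I^-$ from $\hat f^-$ in the same way. Rotating the ray, we continue $I$
to $-\varepsilon<\arg x<2\pi+\varepsilon$ and $I^-$ to
$|\arg x|<\pi+\varepsilon$. The Laplace inversion formula reads
\begin{equation}\label{hankel}
 f(x)=I(x)-I(e^{2\pi i}x)=\frac1{2\pi i}\int e^{ux}\hat f(u)\,du,
 \qquad|\arg x|<\varepsilon.
\end{equation}
The contour passes to the right of $0$ and has ends in the directions
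$\pm(\frac\pi2+\varepsilon)$. Since $f$ is odd in~$\kappa$, the function $I-f/2$
is single-valued near~$0$. It is $O(|x|^{-1/2})$, hence holomorphic.
By~\eqref{stokes}, for every $N>0$ the difference
$$I(x)-I^-(x)-\sum_{0<\re\omega<N}C_\omega\,I^-(x+2\pi i\omega)$$
is holomorphic for $\im x>-2\pi N$. In particular, $I^--f/2$ is holomorphic
at~$0$. Since $I(e^{2\pi i}x)$ is holomorphic in the lower half-plane, this
proves the assertions about $f$ in that half-plane. For the upper one, conjugate
$x$ and the weights. The lemma is proved.

\medskip
Put $\bar w=\sum w\dim V_w$ and $k=-\frac12+\sum\nu_{w,a}(\frac12-a)$. If
$\bar w=0$ and $k\in\Z$, then $\hat f=c_1c_2^u\,u^k\prod\Eu(wu+a)^{\nu_{w,a}}$ is
meromorphic on~$\C$, with
\begin{equation}\label{order}
 \operatorname{ord}_{u=0}\hat f=k-\sum_w\nu_{w,0},
\end{equation}
and \eqref{stokes} holds in the whole second sector.

\begin{lemma}\label{const}
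If $|\delta|\le1$ on $\Gamma\times\TT$ and $\delta(\gamma)=-1$, then a finite
linear combination of the $f_m$ is a nonzero constant.
\end{lemma}

\emph{Proof}. For $\theta=e^{2\pi i\lambda}$ with small
$\lambda\in\Hom(\Omega,{\mathbb R})$ we have
\begin{equation}\label{local}
 \delta(\gamma\theta)-\delta(\gamma)
 =-2\lambda(\bar w)+\sum_w\nu_{w,0}\operatorname{sgn}\lambda(w).
\end{equation}
This expression is odd in $\lambda$ and nonnegative, so it vanishes. Hence
$\bar w=0$, and the $\nu_{w,0}$ add up to zero over each class of rationally
proportional weights. Therefore $k=-1$, the function $\hat f$ has a simple pole
at~$0$, and the reduced denominator $b(\theta)=\sum b_\omega\theta(\omega)$ of
$S$ does not vanish at $\theta=1$. By~\eqref{stokes}, $b(\theta_u)\hat f(u)$ has
no other poles and grows at most exponentially. For large $x$ we close the
contour in~\eqref{hankel} on the left and get
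$\sum b_\omega f_{-\omega}=b(1)\operatorname{res}_0\hat f\ne0$. The lemma is
proved.

\begin{lemma}\label{finite}
Under the assumptions of Theorem~{\rm\ref{KW}}, there are finitely many distinct
roots of unity $\zeta_j$ and numbers $m_j>0$ with $C_n=2\sum m_j\zeta_j^n$. For
$\re x>0$ we have $f=\sum c_ue^{ux}$, where the $c_u$ are bounded and $u$ runs
over the numbers $u\le0$ with $e^{-2\pi iu}\in\{\zeta_j\}$.
\end{lemma}

\emph{Proof}. For generic $\theta$ we have
$e^{\pi i\delta(\gamma\theta)}=(-1)^{\dim V}\det(\gamma\theta)^{-1}=-1$, so
$\delta=\pm1$. By~\eqref{arg}, $S$ is imaginary on the unit circle and has
positive real part in the disc. The Herglotz representation gives
$S=\sum m_j\frac{1+\zeta_j\theta}{1-\zeta_j\theta}$, which is the first
assertion.

We have $\bar w=0$, and $2k+1$ is the limit of $\delta(\gamma\theta)$ as
$\lambda\to+0$. By~\eqref{local} and $|\delta(\gamma)|<1$, the two one-sided
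limits are different. So either $k=0$, $\sum\nu_{w,0}=1$ and $S(1)=\infty$, or
$k=-1$, $\sum\nu_{w,0}=-1$ and $S(1)=0$. By \eqref{stokes} and~\eqref{order},
the poles of $\hat f$ are simple and lie at the points $u\le0$ with
$S(\theta_u)=\infty$. Closing the contour in~\eqref{hankel} completes the proof.

\section{Kac--Wakimoto hierarchy}

Let $\fg$ be simple and simply laced, with Cartan subalgebra $\fh\simeq\fh^*$,
Weyl group $W$ and roots of square length~$2$. Let $L$ be the basic module over
the central extension of $\fg[s,s^{-1}]$, with the vacuum $|0\rangle$ killed by
$\fg[s]$. We write $a(n)$ for~$as^n$. An element $\tau$ of the completion
$\bar L$ is a collection of series $\tau_\alpha(p_1,p_2,\dots)$, $p_b\in\fh$,
indexed by the root lattice. For $a\in\fh$ and $b>0$, the operators $a(-b)$ and
$a(0)$ multiply $\tau_\alpha$ by $(a,p_b)$ and $(a,\alpha)$, and $a(b)$ is $b$
times the derivative in $p_b$ along~$a$.

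Let $L^{(2)}\subset L\otimes L$ be the submodule generated by
$|0\rangle\otimes|0\rangle$. A \emph{solution} of the Kac--Wakimoto hierarchy is
a vector $\tau$ such that $\tau\otimes\tau$ lies in the completion of~$L^{(2)}$.
By~\cite{KW}, this is equivalent to the bilinear equation
\begin{equation}\label{casimir}
 \sum_{n,i}a_i(n)\tau\otimes a^i(-n)\tau=L_0\tau\otimes\tau+\tau\otimes L_0\tau,
\end{equation}
where $a_i,a^i$ are dual bases of $\fg$ and $L_0$ is the energy operator. We
call $\tau_0$ a \emph{$\tau$-function}. For semisimple $\fg$ we take products
over the simple factors.

The loop group preserves solutions. In particular, so do translations of $p$ and
of~$\alpha$, and multiplication by the exponential of a linear form. For
$\mathfrak{sl}_n$ one gets a reduction of the $n$-component KP
hierarchy~\cite{KL}. For $\mathfrak{sl}_2$, the same equation written in the
principal realization of $L$ is the KdV hierarchy~\cite{KW}.

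\begin{lemma}\label{count}
For every $l$ there is $N(l)$, independent of~$\fg$, with the following
property. Let $\tau_0$ be a $\tau$-function with $\tau_0(0)$ invertible, $Q$ a
quadratic form and $\beta$ a root. Take three linear combinations of
$\beta(1),\dots,\beta(l)$. The derivatives of $\log\tau_0-Q$ along them, of
orders $2,\dots,N(l)$, obey a nontrivial relation of degree at most $N(l)$ with
constant coefficients.
\end{lemma}

\emph{Proof}. Normalize $\tau_0(0)=1$. The coefficient of the vacuum in the
second factor of~\eqref{casimir} gives $L_0\tau=\sum_{n>0}b_n(-n)\tau$ with some
$b_n\in\fg$. So the part of $\tau$ of energy $\le k$ is a universal polynomial of
degree $\le k$ in $b_1,\dots,b_k$. In type E this involves at most $248k$
parameters.

In types A and D realize $L$ by charged free fermions. The same equation shows
that $\tau$ is the exponential of a quadratic form in the creation operators,
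applied to the vacuum. The operators $\beta(b)$ involve only two of the charged
fermions. Hence only $O(k^2)$ coefficients of this form enter the Taylor
coefficients of energy $\le k$ along~$\beta$, whatever the rank.

Our derivatives of order $\le k$ at the origin are thus polynomials of degree
$\le kl$ in $O(k^2l^2)$ parameters. There are about $k^3/6$ of them. For large
$k$ they obey a relation whose degree is bounded in terms of~$l$. The relation
does not depend on~$\tau$, so it holds for all translates of~$\tau$. The lemma
is proved.

\medskip
Now let $\Sigma\to\C P^1$ be a Galois cover with group contained in~$W$,
unramified over $s=\infty$. A \emph{section} is an equivariant meromorphic map
$\Sigma\to\fh$. Mark several points $s_1,\dots,s_k\in\C$. At each of them choose
a local branch and a local coordinate $x=\kappa^2/2$ on $\C P^1$. Assume that the
local monodromy there is the product of the reflections in given orthogonal
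roots~$\beta$. Near a marked point a section has the form
$$\varphi=\sum_\beta\varphi_\beta(\kappa)\,\beta+\varphi^\perp(x),$$
with $\varphi_\beta$ odd and $\varphi^\perp$ orthogonal to these roots. Call
$\varphi$ \emph{tame} if its poles lie over $\infty$ and the marked points, and
all $\varphi^\perp$ are regular.

Attach a set of KdV variables $t^\beta$ to each root at each marked point. Let
$J(\varphi)$ be the sum of the operators $J(\varphi_\beta)$ in these variables.
The expansion $\varphi_\infty\in\fh((s^{-1}))$ on a chosen branch acts
on~$\bar L$. The next statement plays the role of Theorem~2.5 of~\cite{Ka}.

\begin{proposition}\label{glue}
There is a linear map $\Phi\colon\C[t]\to\bar L$ with $\Phi(1)\ne0$ that sends
products of KdV $\tau$-functions to solutions and satisfies
$$\Phi\,J(\varphi)=\bigl(\varphi_\infty+c(\varphi)\bigr)\,\Phi,
 \qquad c(\varphi)\in\C,$$
for all tame sections~$\varphi$.
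\end{proposition}

\emph{Proof}. Let $G$ be the adjoint group and $K=\C(s)$. Let $O_P\subset K_P$ be
the completed local ring and field at a point~$P$. Call a linear embedding of the
space of sections into $\fg\otimes K$ \emph{standard} if it is a conjugation over
the algebraic closure. We use the same term over~$K_P$.

A global standard embedding $\iota$ exists. Indeed, take a generically regular
section $\xi$ and the point $\xi'\in\fg\otimes K$ of the Kostant slice with the
same invariants. An element conjugating $\xi$ to $\xi'$ is unique up to the
maximal torus. Its action on sections is therefore Galois invariant.

Any two standard embeddings over $K_P$ are conjugate under $G(K_P)$. Indeed, the
conjugating elements form a torsor under a torus, and such torsors over $\C((z))$
are trivial~\cite[III.2]{Se}. We choose the following local models~$\iota_P$.

At $\infty$ take the inclusion of $\fh((s^{-1}))$. At a marked point take the
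identity on $\varphi^\perp$ and send $\kappa\beta$ to
$E_\beta+\kappa^2E_{-\beta}$, where $E_\beta,\beta,E_{-\beta}$ is an
$\mathfrak{sl}_2$-triple. The triples of orthogonal roots commute. The vacuum
generates under their loop algebras a product of basic modules. We identify it
with the polynomials in the $t^\beta$ by the principal realization. On this
subspace $\iota_P(\varphi)$ acts as $\sum J(\varphi_\beta)$, because a regular
$\varphi^\perp$ commutes with these algebras and kills the vacuum.

At any other point we need $\iota_P$ to send regular sections to
$\fg\otimes O_P$. For almost all $P$ we can take $\iota_P=\iota$. At the
remaining points lift the local monodromy $\sigma$ to an element $n\in G$ of
finite order~$N$. Choose a maximal torus containing $n$ whose Lie algebra
contains~$\fh^\sigma$, and a cocharacter $\mu$ of it with $n=\mu(e^{2\pi i/N})$.
Choose a coweight $\mu'$ with $|\alpha(\mu'-\mu/N)|\le1$ for all its
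roots~$\alpha$; a special vertex of an alcove containing $\mu/N$ will do. Put
$\iota_P=\Ad z^{\mu'-\mu/N}$, where $z$ is a local coordinate. The root
components of a regular section vanish at $z=0$. Their images have integer order
greater than~$-1$, so they are regular.

Write $\iota=\Ad(g_P)\,\iota_P$. Every $G$-bundle on the affine line is trivial.
So, after conjugating $\iota$ by an element of $G(K)$, we have $g_P\in G(O_P)$
for all $P\ne\infty$. These elements act on $L$ and fix the vacuum. We may
multiply $g_\infty$ on the right by a loop in the maximal torus and thereby make
it a product of elements of root subgroups. Then it acts on~$\bar L$. All these
operators preserve solutions and realize $\Ad g_P$ up to additive constants.

The module $L$ is a vertex algebra. Consider the map
$$\Psi(v_1\otimes\dots\otimes v_k)=Y(v_1,s_1)\dots Y(v_k,s_k)|0\rangle\in\bar L,$$
whose matrix elements are rational in the~$s_i$. It obeys the Ward
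identity~\cite{FB}: a $\fg$-valued rational function with poles only at $\infty$
and the $s_i$ acts on the target, through its expansion at~$\infty$, as the sum
of its expansions at the $s_i$ acts on the source. Since $L^{(2)}$ is a vertex
subalgebra of $L\otimes L$, the map $\Psi$ sends products of solutions to
solutions. Put
$$\Phi=g_\infty^{-1}\,\Psi\circ(g_{s_1}\otimes\dots\otimes g_{s_k}).$$
Then $\Phi(1)=g_\infty^{-1}|0\rangle\ne0$, and the Ward identity for
$\iota(\varphi)$ is the required relation. The proposition is proved.

\section{The root system and the change of variables}\label{roots}

Here we prove Theorem~\ref{KW}. On the free abelian group with basis
$\beta_{\rho,n}$, $n\in\Z$, consider the even symmetric form
$$(\beta_{\rho,m},\beta_{\rho',n})=\eta(\chi_\rho,C_{m-n}\chi_{\rho'}).$$
By Lemma~\ref{finite}, it is nonnegative and has finite rank. A vector
$\sum b_{\rho,m}\beta_{\rho,m}$ lies in its kernel exactly when
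\begin{equation}\label{radical}
 \sum b_{\rho,m}\,\chi_\rho(\gamma^{-1})\,\zeta_j(\gamma)^m=0
 \quad\text{for all }\gamma,j.
\end{equation}
The quotient $M$ by the kernel is a positive definite lattice generated by
vectors of square~$2$. Hence it is a simply laced root lattice. It has the
automorphism $\sigma\colon\beta_{\rho,n}\mapsto\beta_{\rho,n+1}$.

For $\re x>0$ define $\varphi^\rho(x)\in M\otimes\C$ by
\begin{equation}\label{phi}
 (\varphi^\rho,\beta_{\rho',m})=2\,\eta(\chi_\rho f_m,\chi_{\rho'}).
\end{equation}
This is consistent, by~\eqref{radical} and the expansion in Lemma~\ref{finite}.
Clearly $\varphi^\rho(x+2\pi i)=\sigma\varphi^\rho(x)$. For fixed $n$ the roots
$\beta_{\rho',n}$ are orthogonal. By Lemma~\ref{PL}, near $2\pi in$ we have
\begin{equation}\label{near}
 \varphi^\rho=\sum_{\rho'}\eta(\chi_\rho f_n,\chi_{\rho'})\,\beta_{\rho',n}
 +\varphi^\perp,
\end{equation}
with $\varphi^\perp$ holomorphic and orthogonal to these roots.

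The continuation of $\varphi^\rho$ through any gap between the points $2\pi in$
extends to the left half-plane and is bounded as $\re x\to-\infty$. To see this,
note that $R_\gamma(-z)$ is the series $R$ for $-V$ and~$\gamma^{-1}$. So
Lemma~\ref{finite} gives the claim for $f_n$ and the two gaps adjacent to
$2\pi in$. The continuations of any $f_m$ through these two gaps differ by a
multiple of that of~$f_n$. The claim follows by induction on $|m-n|$.

Choose one irreducible summand $M_i$ of $M$ in each $\sigma$-orbit, and let $k_i$
be the length of the orbit. The projection of $\varphi^\rho$ to $M_i\otimes\C$ is
a multivalued function of $X=e^{-x/k_i}$. Its monodromy is generated by
$\sigma^{k_i}$ at $X=0$ and by products of reflections at the roots of unity
$x=2\pi in$, $0\le n<k_i$.

Embed $M_i$ in the root lattice of a simple algebra $\fg_i$ so that
$\sigma^{k_i}$ extends to an element of the Weyl group. The inclusions
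$A_n\subset D_{2m}$ with $2m>n$, $D_n\subset D_{n+1}$, $D_4\subset E_8$ and
$E_6\subset E_7$ realize all outer automorphisms in this way. We obtain a cover
$\Sigma_i$ of the $X$-line as in Proposition~\ref{glue}. The marked points are
the roots of unity, with those roots $\beta_{\rho,n}$ that lie in~$M_i$. We place
$s=\infty$ at any point $x_0>0$. Each $\rho$ occurs exactly once among the marked
roots of all the covers, so the KdV variables are those of~\eqref{tseng}. Let
$\fg=\bigoplus\fg_i$ and let $\Phi$ be the tensor product of the maps given by
the proposition.

The functions $D^d\varphi^\rho$ are bounded at $X=0,\infty$. By~\eqref{near} they
are tame sections, and $J(D^d\varphi^\rho)=J(\chi_\rho D^df)$. Expand them at
$s=\infty$ and set
$$D^d\varphi^\rho=\sum_{b\ge0}a^\rho_{d,b}\,s^{-b},\qquad
 T^\rho_d(p)=\sum_{b\ge1}(a^\rho_{d,b},p_b).$$
The polar parts of the series $\chi_\rho D^df$ form a basis of the odd
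$H$-valued polar parts. So no nontrivial combination of the $D^d\varphi^\rho$ is
constant, and the forms $T^\rho_d(p)$ are linearly independent. By
Lemma~\ref{inter} and Proposition~\ref{glue},
\begin{equation}\label{image}
 (\Phi\widehat R^{-1}P)_\alpha=P\bigl(T(p)+c_\alpha\bigr)\,\Phi(1)_\alpha,
\end{equation}
where $c_\alpha$ is a constant vector independent of~$P$.

It remains to find $\Phi(1)$. We claim that every equivariant holomorphic
$1$-form $\omega$ on $\Sigma_i$ with values in the Cartan subalgebra is zero. The
residues of $(D^d\varphi^\rho,\omega)$ add up to zero for all $\rho$ and~$d$.
Since all odd polar parts occur, $(\beta,\omega)$ vanishes identically for each
marked root~$\beta$. By equivariance under $\sigma^{k_i}$, the form $\omega$ is
orthogonal to~$M_i$. The reflections act trivially on $M_i^\perp$, so $\omega$
descends to a cyclic cover branched only at $X=0,\infty$. That cover is rational,
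and the claim follows.

By Serre duality, every principal part at $s=\infty$ now belongs to a section
$\psi$ with no other poles. We have $J(\psi)1=0$, hence
$(\psi_\infty+c(\psi))\Phi(1)=0$. Thus each first derivative of $\Phi(1)_\alpha$
is $\Phi(1)_\alpha$ times an affine function of~$p$. Choose $\alpha$ with
$\Phi(1)_\alpha\ne0$. Then $\Phi(1)_\alpha=e^{Q+\ell}$, with $Q$ quadratic and
$\ell$ affine.

Apply~\eqref{image}, order by order in~$\hbar$, to $P=e^{F_V(T-c_\alpha)}$.
By~\eqref{tseng}, $\widehat R^{-1}P$ is a product of translated KdV
$\tau$-functions. We get a solution whose $\alpha$-component is
$e^{F_V+Q+\ell}$. Translating $\alpha$ to $0$ and dividing by $e^\ell$ proves
Theorem~\ref{KW}.

\begin{remark}
In Example~\ref{green} we have $C_n=2$ for even $n$ and $C_n=-\chi_U$ for
odd~$n$. So $M$ is obtained from the matrix of multiplication by~$U$, as in the
McKay correspondence.
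\end{remark}

\section{Sufficiency of the age condition}

For any $V$ and small $\kappa_0\ne0$ consider the substitution
\begin{equation}\label{change}
 T^\rho_d=\sum_{\rho',\,j\ge1}
 \eta\bigl(\chi_\rho D^{d+j}f(\kappa_0),\chi_{\rho'}\bigr)\,q_{\rho',j}.
\end{equation}
These forms are linearly independent, again because of the polar parts. We regard
$\partial/\partial q_{\rho',j}$ as a constant vector field in the variables~$T$.

Call $V$ \emph{good} if the following holds for all small $\kappa_0>0$, all
$\rho'$ and all $j_1,j_2,j_3\le l$: the derivatives of $F_V(T)$ of orders
$2,\dots,N(l)$ along the three fields $\partial/\partial q_{\rho',j_i}$ obey a
nontrivial relation of degree at most~$N(l)$. If $V$ is good, then $F_V$
satisfies a hierarchy with $r=2\dim H+1$.

The existence of such a relation means that certain minors of a matrix of Taylor
coefficients vanish. By~\eqref{tseng}, each minor is a convergent Laurent series
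in $\kappa_0$ whose coefficients are polynomials in the~$R_k$. Therefore
\emph{goodness is a system of polynomial equations on the coefficients of~$R$.}
We show in three steps that the age condition implies it.

First let $V$ be as in Theorem~\ref{KW}. In Section~\ref{roots} choose
$M_i\ni\beta_{\rho',0}$ and $x_0=\kappa_0^2/2$. By~\eqref{phi}, the field
$\partial/\partial q_{\rho',j}$ is a linear combination of
$\beta_{\rho',0}(1),\dots,\beta_{\rho',0}(j)$. Lemma~\ref{count} gives the
relation identically in~$p$, and hence in~$T$.

Next let the weights be positive integers. On each circle
$\gamma e^{2\pi i\lambda}$ the function $\delta$ is piecewise linear with slope
$-2\bar w$. Its jump at a point is twice the order of the pole of $S_\gamma$
there. As $|\delta|\le1$, every jump is between $-1$ and~$1$.

If $\bar w>0$, all jumps go upwards and are $1/\bar w$ apart. So
$S=(1-\zeta\theta^{\bar w})^{-1}$ for a virtual character $\zeta$ with
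$|\zeta|=1$. Put
$$S^{(b)}=S\,\frac{1-\zeta\theta^{\bar w+b}}{1-\theta^b}.$$
The case $\bar w<0$ is treated by inverting $S$ and~$S^{(b)}$.

If $\bar w=0$, then for each $\gamma$ either there are no jumps and
$S_\gamma=1$, or $\delta=\pm1$ off the jumps. The function
$\zeta(\gamma)=(-1)^{\dim V}\det\gamma^{-1}$ equals $1$ in the first case and
$-1$ in the second. Put
$$S^{(b)}=S\,\frac{1+\zeta\theta^b}{1-\theta^b}.$$

In all cases $\zeta=\pm\chi$ for a one-dimensional character~$\chi$. Since
$1+\chi\theta^w=(1-\chi^2\theta^{2w})/(1-\chi\theta^w)$, the function $S^{(b)}$
comes from some $V^{(b)}$ that differs from $V$ by at most three lines of
weights~$\ge b$. For $V^{(b)}$ we have $\delta=\pm1$ generically and $\delta=0$
on~$\Gamma$, by~\eqref{arg} and Example~\ref{cy3}. So $V^{(b)}$ satisfies the
assumptions of Theorem~\ref{KW} and is good. Its series $R$ tends to that of $V$
as $b\to\infty$. Hence $V$ is good.

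Finally, let the weights be arbitrary. Take $\lambda\in\Hom(\Omega,\Z)$ that does
not vanish on any weight, and replace each $w$ by $\lambda(w)$. The age condition
is preserved, so the result is good. Such $\lambda$ are Zariski dense in
$\Hom(\Omega,\C)$, and the $R_k$ depend on $\lambda$ rationally. Hence $V$ is
good. This proves one half of Theorem~\ref{main}.

\section{Solitons and the necessity of the age condition}

Assume that $F_V$ satisfies a hierarchy after a linear change. The forms
$t^\rho_k(q)$ given by $t(z)=R(z)T(z)$ are linearly independent. So we can choose
$r$ variables $q_1,\dots,q_r$ for which the odd series
$$\ell_i(\kappa)=2\sum_k\frac{\partial t^1_k}{\partial q_i}\,e_k(\kappa),
 \qquad i=1,\dots,r,$$
are linearly independent. Let $P\ne0$ be a relation among the derivatives in
these variables. It holds for $\log e^\Delta\prod\tau^\rho$ identically in~$t$.

\begin{lemma}\label{all}
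The relation $P$ remains true, as a formal identity, when the $\tau^\rho$ are
replaced by arbitrary KdV $\tau$-functions.
\end{lemma}

\emph{Proof}. Put $y_k=\partial_{t_k}\log\tau$ and
$v_j=\partial_{t_0}^{j+2}\log\tau$, of degrees $2k+1$ and $j+2$. By the KdV
equations, every derivative of $\log\tau$ of order $\ge2$ is a universal
homogeneous polynomial in the~$v_j$. Expanding $e^\Delta$, we turn $P$ into a
universal series $\hat P(y^\rho_k,v^\rho_j)$ with finitely many terms of each
degree. We must show that $\hat P=0$.

Multiply our $\tau^\rho$ by $\exp\sum c^\rho_kt^\rho_k$, where the $c^\rho_k$ are
formal variables of degree $2k+1$. This translates $e^\Delta\prod\tau^\rho$ and
multiplies it by the exponential of an affine function. So the relation persists,
while $y$ is replaced by $y+c$. Hence each coefficient of $\hat P$, as a series
in~$y$, vanishes on the functions $v^\rho_j$ of our solutions.

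The lowest homogeneous part of such a coefficient is a polynomial. It vanishes on
the unshifted solutions $\tau_{WK}$, because the shift only adds terms of higher
degree. For $\tau_{WK}$ with $\hbar=1$, the linear part of $v_j$ is $t_j$ plus a
combination of the $t_k$ with $k>j$. So the $v_j^\rho$ are algebraically
independent, and the polynomial is zero. The lemma is proved.

\medskip
Take $\tau^\rho=1$ for $\rho\ne1$. Let $\tau^1$ be the $N$-soliton solution with
exponents $2\sum t^1_ke_k(\kappa_i)$ and pair factors
$\bigl(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\bigr)^2$. The operator
$e^\Delta$ rescales the amplitudes and replaces the pair factors by
$$A(\kappa,\mu)=\Bigl(\frac{\kappa-\mu}{\kappa+\mu}\Bigr)^2
 \exp\Bigl(4\sum E^{11}_{kl}\,e_k(\kappa)e_l(\mu)\Bigr).$$
Thus $P$ holds at $q=0$ for the logarithm of
\begin{equation}\label{soliton}
 \sum_{I\subset\{1,\dots,N\}}\ \prod_{i\in I}\epsilon_ie^{\ell(\kappa_i)\cdot q}
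 \prod_{i<j\in I}A(\kappa_i,\kappa_j),
\end{equation}
identically in $\epsilon_i$ and~$\kappa_i$. By~\eqref{kernel}, the expansion in
$\mu$ is
\begin{equation}\label{logA}
 \log A(\kappa,\mu)=-4\sum_{d,k\ge0}e_{k+d}(\mu)\,\eta\bigl(R_k,D^df(\kappa)\bigr)
 =-4\mu\,\bar f(\kappa)+\dots,
\end{equation}
where $\bar f=|\Gamma|^{-1}\sum f_\gamma$ is the average of the values of~$f$.

\begin{lemma}\label{dep}
For some $n$ the series $A(\kappa,\mu_1),\dots,A(\kappa,\mu_n)$ are algebraically
dependent over the algebraic tensor product
$\C((\kappa))\otimes\C[[\mu_1,\dots,\mu_n]]$.
\end{lemma}

\emph{Proof}. Suppose not. By induction on~$N$, the $A(\kappa_i,\kappa_j)$ are
then algebraically independent over the field generated by all $\ell(\kappa_i)$.
So they may be replaced in~\eqref{soliton} by arbitrary numbers.

Divide the indices into groups of size~$r$. Put $A=0$ between different groups
and $A=\lambda^{-2}$ inside a group, and multiply each $\epsilon_i$ by
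$\lambda^{r-1}$. A subset of size $j$ of a group acquires the factor
$\lambda^{j(r-j)}$. As $\lambda\to0$, we obtain $1+\sum\epsilon'_me^{L_m\cdot q}$,
where $L_m$ is the sum of the vectors $\ell(\kappa_i)$ over the $m$th group.

The Jacobian $\det\ell_i'(\kappa_j)$ is nonzero, so the coordinates of the $L_m$
are algebraically independent. Hence $P$ holds for the logarithm of any such sum
of exponentials. These sums realize all finite jets at $q=0$, so $P=0$. This
contradiction proves the lemma.

\begin{lemma}\label{orbit}
The orbit of $\bar f$ under any group generated by finitely many $r_n$ is finite.
\end{lemma}

\emph{Proof}. Suppose that it is infinite. By~\eqref{refl}, the orbit of the
vector $f=(f_\gamma)$ lies in a finite-dimensional space of functions. Choose a
point $x_0$ at which the branches of $\bar f$ take infinitely many values. The
Zariski closure of the orbit of $f$ then contains an irreducible curve $Z$ on
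which the linear function $g\mapsto\bar g(x_0)$ is not constant.

Let $B\subset\C((\kappa))$ be the ring generated by all $D^df_\gamma$. Polynomial
relations among these generators survive analytic continuation. So
$D^df_\gamma\mapsto D^dg_\gamma(x_0)$, $g\in Z$, defines a homomorphism
$h\colon B\to\C[Z]$.

Write the relation of Lemma~\ref{dep} as a finite sum $\sum b_i(\kappa)M_i=0$,
where the $M_i\in\C[[\mu]][A_1,\dots,A_n]$ are linearly independent over~$\C$.
By~\eqref{logA}, its expansion in $\mu$ is a linear system for the $b_i$ with
coefficients in~$B$. So we can take $b_i\in B$, not all zero. By Chevalley's
theorem, $h$ extends to a valuation ring of the fraction field of~$B$, with
values in the algebraic closure of $\C(Z)$. Divide by the $b_i$ of least
valuation and apply~$h$. We get a nontrivial finite relation
\begin{equation}\label{exp}
 \sum_{m\in\Z_{\ge0}^n}c_m\,e^{\Xi_m}=0,\qquad
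 \Xi_m=\sum_jm_j\,h\bigl(\log A(\kappa,\mu_j)\bigr).
\end{equation}
Here $c_m\in K\otimes\C[[\mu]]$ for a finite extension $K$ of~$\C(Z)$.

The series $\log A$ is linear in~$f$, and $Z$ lies in a finite-dimensional space.
Therefore $\Xi_m\in K\otimes\C[[\mu]]$ as well. So $c_m$ and $\Xi_m$ are rational
functions on a curve over the fraction field of $\C[[\mu]]$. The linear term
of~\eqref{logA} shows that $\Xi_m-\Xi_{m'}$ is nonconstant for $m\ne m'$.

Take a shortest relation~\eqref{exp} with coefficients in the function field of
this curve. Divide it by one of its terms and differentiate along the curve. The
result is shorter, hence trivial. This gives
$d(\Xi_m-\Xi_{m'})=d\log(c_{m'}/c_m)$ for some $m\ne m'$. The left side has a
pole of order at least two, and the right side has only simple poles. This
contradiction proves the lemma.

\medskip
Consider the functions in the span of all translates of the $f_\gamma$ that have
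the finiteness property of Lemma~\ref{orbit}. They form a vector space, stable
under the $r_n$ and under translations by $2\pi i\Omega$. The operator $1-r_n$,
followed by a translation, multiplies $f_\gamma$ by $C_{-n}(\gamma)$. So this
space contains the components of $\bar f$ in the joint eigenspaces of these
operators. Since $S_\gamma$ determines~$f_\gamma$, each component is a positive
multiple of one~$f_\gamma$. Thus every $f_\gamma$ has the finiteness property.

Fix $\gamma$ and a finite set $I\subset\Omega$. The reflections $r_n$, $n\in I$,
generate a finite group on the span of the $f_m$, $m\in I$. For an invariant
Hermitian metric, \eqref{refl} gives $C_{m-n}=2\langle f_m,f_n\rangle/|f_n|^2$.
As $C_{n-m}=\overline{C_{m-n}}$, we have $|f_m|=|f_n|$ whenever $C_{m-n}\ne0$. So
$(C_{m-n})$ is a Gram matrix.

Hence $C_\omega(\gamma)$ is a positive definite function on~$\Omega$. So is the
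summable function $C_\omega(\gamma)e^{-2\pi y|\re\omega|}$, for $y>0$. Its
Fourier transform $2\re S_\gamma(\theta|\theta_{iy}|)$ is therefore nonnegative.
By~\eqref{arg}, $|\delta|\le1$ on $\Gamma\times\TT$.

A vector of the span that is fixed by all the $r_n$ is orthogonal to all the
$f_n$, so it is zero. In particular, the span contains no nonzero constant. By
Lemma~\ref{const}, $\delta(\gamma)\ne-1$. Since
$\delta(\gamma^{-1})=-\delta(\gamma)$, we get $|\delta|<1$ on~$\Gamma$.
Theorem~\ref{main} is proved.

\section{Return to the KP hierarchy}\label{back}

Let $\Gamma$ be trivial and let $V$ consist of three lines of weights
$a,b,-a-b$, with positive integers $a,b$. Define $0<u_1<u_2$ by $1/a=u_1u_2$ and
$1/b=u_2(u_2-u_1)$. Put
$$e^{-x}=\frac{z^a(z+u_2)^b}{(z+u_1)^{a+b}},\qquad\text{so that}\quad
 D=z(z+u_1)(z+u_2)\frac\partial{\partial z}.$$
The point $z=\infty$ is a simple critical point with $x=0$. The Laplace transform
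of the odd part of $z$ at this point is a beta integral. It has the form
$c_1c_2^u\,\Eu(au)\Eu(bu)/\Eu((a+b)u)$, and comparison of leading terms shows
that it equals~$\hat f$. So $f$ is the odd part of~$z$.

We can thus run the argument of Section~\ref{roots} with
$\fg=\mathfrak{sl}_{a+b}$ and with the section formed by the values of $z$ on the
$a+b$ sheets, minus their constant mean. Keep only the times of one sheet, near a
point~$z_0$. This gives a KP $\tau$-function.

Passing to the local coordinate $z-z_0$ is a KP symmetry compatible with the
action of functions \cite[Theorem~2.5]{Ka}. In this coordinate the quadratic term
vanishes, because the functions $\psi=(z-z_0)^{-j}$ have no regular part. Hence
the generating function of the class
$$\Lambda(u_1u_2)\,\Lambda\bigl(u_2(u_2-u_1)\bigr)\,\Lambda\bigl(u_1(u_1-u_2)\bigr)$$
solves the KP hierarchy when $T_d$ is obtained from the polynomial $D^dz$ by the
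rule $(z-z_0)^j\mapsto q_j$, $q_0=0$.

All coefficients are polynomial in $u_1,u_2,z_0$, and the values considered are
Zariski dense. So the statement holds for all values of these parameters. This
gives the KP property of triple Hodge integrals~\cite{Al,Kr}. For $z_0=0$,
$u_1=u_2=u$ and $\hbar=1$ it is Theorem~2.1 of~\cite{Ka}.

\begin{thebibliography}{99}
\small

\bibitem{Al} A.~Alexandrov, \emph{KP integrability of triple Hodge integrals. I.
From Givental group to hierarchy symmetries}, arXiv:2009.01615.

\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian,
S.~Shadrin, \emph{Any topological recursion on a rational spectral curve is KP
integrable}, arXiv:2406.07391.

\bibitem{BF} D.~Ben-Zvi, E.~Frenkel, \emph{Spectral curves, opers and integrable
systems}, Publ. Math. IH\'ES 94 (2001).

\bibitem{BH} F.~Beukers, G.~Heckman, \emph{Monodromy for the hypergeometric
function ${}_nF_{n-1}$}, Invent. Math. 95 (1989).

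\bibitem{BMS} A.~Brini, J.~Ma, I.~Strachan, \emph{Dubrovin duality and mirror
symmetry for ADE resolutions}, arXiv:2501.05753.

\bibitem{Du} B.~Dubrovin, \emph{Painlev\'e transcendents in two-dimensional
topological field theory}, in: The Painlev\'e property, Springer, 1999.

\bibitem{FLM} B.~Fang, Z.~Lan, J.~Ma, \emph{Involution-equivariant topological
recursion and mirror symmetry for the affine binary dihedral Calabi--Yau
threefold}, arXiv:2607.07355.

\bibitem{FB} E.~Frenkel, D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves},
2nd ed., AMS, 2004.

\bibitem{Gi} A.~Givental, \emph{Gromov--Witten invariants and quantization of
quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem{GM} A.~Givental, T.~Milanov, \emph{Simple singularities and integrable
hierarchies}, arXiv:math/0307176.

\bibitem{Gr} J.~A.~Green, \emph{The characters of the finite general linear
groups}, Trans. AMS 80 (1955).

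\bibitem{JK} T.~Jarvis, T.~Kimura, \emph{Orbifold quantum cohomology of the
classifying space of a finite group}, Contemp. Math. 310 (2002).

\bibitem{JPT} P.~Johnson, R.~Pandharipande, H.-H.~Tseng, \emph{Abelian
Hurwitz--Hodge integrals}, Michigan Math. J. 60 (2011).

\bibitem{KL} V.~Kac, J.~van de Leur, \emph{The $n$-component KP hierarchy and
representation theory}, J. Math. Phys. 44 (2003).

\bibitem{KP} V.~Kac, D.~Peterson, \emph{112 constructions of the basic
representation of the loop group of $E_8$}, in: Symposium on anomalies, geometry,
topology, World Scientific, 1985.

\bibitem{KW} V.~Kac, M.~Wakimoto, \emph{Exceptional hierarchies of soliton
equations}, Proc. Sympos. Pure Math. 49 (1989).

\bibitem{Ka} M.~Kazarian, \emph{KP hierarchy for Hodge integrals}, Adv. Math. 221
(2009), arXiv:0809.3263.

\bibitem{Ko} M.~Kontsevich, \emph{Intersection theory on the moduli space of
curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).

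\bibitem{Kr} R.~Kramer, \emph{KP hierarchy for Hurwitz-type cohomological field
theories}, arXiv:2107.05510.

\bibitem{MST} T.~Milanov, Y.~Shen, H.-H.~Tseng, \emph{Gromov--Witten theory of
Fano orbifold curves, Gamma integral structures and ADE-Toda hierarchies},
arXiv:1401.5778.

\bibitem{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Ts} H.-H.~Tseng, \emph{Orbifold quantum Riemann--Roch, Lefschetz and
Serre}, Geom. Topol. 14 (2010).

\end{thebibliography}

\end{document}
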